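# On the counting of Hitchin bundles of type F₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every split semisimple group, we reduce the count of semistable Hitchin bundles on a curve to the zeta functions attached to the nilpotent orbits of its Levi subgroups. For the group $F_4$ we determine the weights of all these functions. This gives a finite recursion for the Betti numbers of the stack of semistable $F_4$-Hitchin bundles, in every positive genus and for every twist of degree greater than $2g-2$. The main difficulty is the zeta function of quartic rings, which is not an Euler product. Its weights are recovered from its poles and from a Nichols algebra of dimension 576.

**Contents.** 1. Introduction. 2. Combinatorics of graded Hitchin bundles. 3. A computation of series. 4. Weights of Hurwitz sheaves. 5. The computation of the Betti numbers.

## 1. Introduction

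**1.1.** Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge1$ over a field $k$. Let $D$ be a divisor of degree $>2g-2$ and $G$ a split semisimple group. A Hitchin $G$-bundle is a pair $(E,\theta)$, where $E$ is a $G$-bundle and $\theta\in H^0(C,\mathfrak g_E(D))$. Over $\mathbb C$, the semistable pairs form a smooth stack $\mathcal M_G(D)$ of dimension $\dim G\cdot\deg D$, and its cohomology is pure [Kin]. Its Betti numbers can therefore be read from point counts.

For $GL(n)$ the problem is solved. Chaudouard and Laumon [CL] wrote the count as a sum over nilpotent orbits and computed the orbits that are regular by blocks. Complete formulas were then obtained in [Sch, MS, Me, MO], and Chaudouard [Ch] has computed all the nilpotent terms over number fields. In these works everything is expressed through the zeta function of the base.

In other types, centralizers of nilpotent elements can be disconnected. The nilpotent terms then involve Shintani zeta functions, which are sums over branched covers of $C$. This appears in Hoffmann's program [Ho] and in the rank two computations [HW, FHW]. For $F_4$, one of these functions counts quartic covers.

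**1.2. Counting points.** Let $k=\mathbb F_q$, of large characteristic. Write $|\mathcal X|$ for the groupoid cardinality of $\mathcal X(k)$. A nilpotent orbit of a Levi subgroup defines a prehomogeneous space $(L,V)$, and numbers $N_\infty$ which count semistable $L$-bundles with a section of $V$ lying generically in the open orbit (§2.2).

**Theorem 1.1** (cf. Theorem 2.5 and Corollary 2.6). *For every $G$, an explicit finite recursion expresses $|\mathcal M_G(D)|$ in terms of the numbers $N_\infty$. Outside an explicit range of degrees, the same recursion computes $N_\infty$ from smaller Levi subgroups.*

For the orbit $F_4(a_3)$, the space $V$ is that of pairs of ternary quadratic forms. Let $\mathcal Q_n$ be the stack of such pairs on $C$ whose discriminant is non-zero and has degree $n$. It classifies quartic covers with a cubic resolvent [Bh, Wo].

**Theorem 1.2** (cf. §5.4). *Let $G=F_4$ and let $k$ be as in §3.1. Then $|\mathcal M_G(D)|$ is an explicit polynomial, with coefficients in $\mathbb Q(q)$, in:*

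- *the coefficients of unramified abelian $L$-functions of $C$;*
- *the coefficients of the quadratic double Dirichlet series of §3.2;*
- *the numbers $|\mathcal Q_n|$ with $n\le 24(g-1)$.*

**1.3. Betti numbers.** It remains to find the weights of these quantities. Over $\mathbb C$, put
$$P(y,u)=\sum_{n,j}(-1)^j\dim H^j(\mathcal Q_n)\,u^{j-n}y^n .$$
Let $R(y,u)$ be the part of this sum with $n>24(g-1)$. It is a rational function, which Theorem 1.1 computes from the proper Levi subgroups. Write $R=\sum_i R_i(y)u^i$ for its Laurent expansion at $u=0$.

**Theorem 1.3** (cf. Theorem 5.3 and §5.4).

1. *We have*
$$P(y,u)=R(y,u)-R(y,1)-\sum_{i<0}R_i(y)\,(u^i+u^{-i}-2)+\sum_{(b,\pi)}\Big(\frac{|Z(b)|}{\dim\pi}\,B_{b,\pi}(-y)\Big)^{2g-2}.$$
*The last sum runs over the 21 pairs formed by a conjugacy class $b$ of $\mathfrak S_4$ and an irreducible character $\pi$ of its centralizer. The $B_{b,\pi}$ are the graded characters (4.1) of the 576-dimensional algebra of §5.3.*

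2. *For $G=F_4$, the Poincaré series of $\mathcal M_G(D)$ is a rational function, computed from $g$ and $\deg D$ by an explicit finite recursion.*

**1.4.** To my knowledge, these Betti numbers had not been determined in higher genus for any exceptional group of rank greater than two. The result falls short of a solution for all groups: I do not determine the weights of all the numbers $N_\infty$ in types $E_6$, $E_7$, $E_8$. The answer for $F_4$ is a recursion rather than a closed formula, and the canonical twist is not treated.

The wall-crossing follows the method used for $GL(n)$ in [GPHS, GPH]. It is organized by optimal filtrations, as in [Be, HL, HKKP]. The link between Hurwitz spaces and Nichols algebras comes from [ETW, KS]. Chang [Cha] studied the stacks $\mathcal Q_n$ as compactified Hurwitz spaces, and Lemma 5.2 is essentially his. The description of extensions by zero as Verma modules goes back to [BFS]; see also [GL]. Here it is used to bound the weights of a global series (Theorem 4.2).

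**1.5. Organization of the article.** Section 2 proves the recursion for all groups. Section 3 computes the series needed for $F_4$, except the quartic one. Section 4 proves the bound on weights, and Section 5 applies it.

## 2. Combinatorics of graded Hitchin bundles

**2.1. Notation.** Let $F=k(C)$. We assume that the characteristic is large in terms of $G$, so that the Jacobson–Morozov theory holds over $F$. Put
$$\sigma_*=2g-2-\deg D\le -1 .$$
Let $T$ be a split maximal torus, and give $\mathfrak a=X_*(T)\otimes\mathbb R$ the Killing form of $G$. Levi subgroups contain $T$. For a Levi subgroup $M$ we write $\mathfrak a=\mathfrak a_M\oplus\mathfrak a^M$, with $\mathfrak a_M$ central in $M$. For $M'\subset M$ we put $\mathfrak a^M_{M'}=\mathfrak a_{M'}\cap\mathfrak a^M$.

The degree $d\in\pi_1(L)$ of an $L$-bundle $E$ also denotes its image in $\mathfrak a_L$. A *filtration* $\rho$ of $E$ is a parabolic reduction over $\bar k$, together with a real coweight defining the parabolic. Its degree $\deg\rho$ is the scalar product of this coweight with the degree of the Levi bundle $\mathrm{gr}_\rho E$.

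**2.2. Graded pairs.** Let $M$ be a Levi subgroup and $\gamma\in\mathfrak a$ a rational point. Put
$$L=Z_M(\gamma),\qquad V=\{X\in\mathfrak m:[\gamma,X]=X\}.$$
Only the projection of $\gamma$ to $\mathfrak a^M$ matters, and we replace $\gamma$ by it. An *$(M,\gamma)$-pair* is an $L$-bundle $E$ with a section $\theta$ of $V_E(D)$. A filtration is *compatible* if its coweight lies in $\mathfrak a^M$ and $\theta$ has weights $\ge0$. The pair is *$\sigma$-semistable* if
$$\deg\rho\le\sigma(\gamma,\rho)\quad\text{for every compatible }\rho .$$
Let $N_\sigma(M,\gamma,d)$ be the number of these pairs of degree $d$.

It suffices to test the extremal rays of finitely many rational cones, on whose generators the degree takes discrete values. So the condition changes only on a discrete set of values of $\sigma$, and the symbols $\sigma^+$ and $\sigma^-$ make sense.

Over $F$, the element $\theta$ lies in an $\mathfrak{sl}_2$-triple whose neutral element $h$ belongs to $\mathfrak l$. We call the pair *generic* if $h=2\gamma$. This means that $2\gamma$ is the characteristic of a nilpotent orbit of $M$ and that $\theta_F$ lies in the open orbit of $V$. A generic pair is *$\infty$-semistable* if $\deg\rho\le0$ for every compatible $\rho$ with $(\gamma,\rho)=0$. These $\rho$ are the filtrations defined by real cocharacters of the stabilizer of $\theta_F$. We write $N_{\rm gen}$ and $N_\infty$ for the numbers of generic and of $\infty$-semistable pairs.

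**2.3. Three lemmas.** Let $\Omega$ be the set of filtrations with coweight in $\mathfrak a^M$ for which a given section $\theta$ has weights $\ge c$, where $c\in\{0,-1\}$.

**Lemma 2.1.**

1. *Two filtrations lie in a common apartment. On it, $\Omega$ is a convex polyhedron and $\deg$ is concave.*
2. *The initial points of a segment issuing from $\rho\in\Omega$ are $\rho+\varepsilon\rho'$, where $\rho'$ is a filtration of $\mathrm{gr}_\rho E$, and every $\rho'$ occurs. Their degree is $\deg\rho+\varepsilon\deg\rho'$. They lie in $\Omega$ if and only if $\rho'$ is compatible with the weight $c$ component of $\theta$.*
3. *There are finitely many Borel reductions with the following property: for every $\rho\in\Omega$, one of their chambers contains an element of $\Omega$ with the same coweight and at least the same degree.*

*Proof.* Over $\bar k(C)$, two parabolic subgroups share a split maximal torus. Concavity is Behrend's complementary polyhedron property [Be]. The rest of 1 and 2 can be read off in an apartment.

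For 3, the intersection of $\Omega$ with a chamber is one of finitely many polyhedra. The degrees of the Borel reductions, evaluated on the fundamental coweights, are discrete and bounded above. By Dickson's lemma, for each polyhedron finitely many of these degree vectors dominate all the others. ∎

**Lemma 2.2.** *Let $\xi$ be a nilpotent section of $\mathfrak g_E\otimes\mathcal N$, with $\mathcal N$ a line bundle, and let $h$ be its Jacobson–Morozov filtration. Then $\deg h\ge-\frac12|h|^2\deg\mathcal N$.*

*Proof.* For the grading by $h$, consider
$$f_h(X)=\prod_{j>0}\det\big((\mathrm{ad}X)^j:\mathfrak g_{-j}\to\mathfrak g_j\big)^j,\qquad X\in\mathfrak g_2 .$$
This semi-invariant has character $(h,\cdot)$ and degree $|h|^2/2$. Its value on $\mathrm{gr}\,\xi$ is a non-zero section of a line bundle of degree $\deg h+\frac12|h|^2\deg\mathcal N$. ∎

When generic pairs exist, they are those with $f_{2\gamma}(\theta)\ne0$. For such a pair, every compatible $\rho$ has $(\gamma,\rho)\ge0$, and the associated graded pair is generic in case of equality.

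**Lemma 2.3.** *Let $(E,\theta)$ be an $(M',\gamma)$-pair, where $M'\subset M$, and let $\delta$ be central in its structure group. Suppose that $\deg\rho\le(\delta,\rho)$ for every filtration with coweight in $\mathfrak a^M$ for which $\theta$ has weights $\geq 0$. Let $\xi$ be a section of $\mathfrak m_E(K_C-D)$ which commutes with $\theta$ and is homogeneous for $\gamma$ and $\mathfrak a_{M'}$. If $\delta\in\mathbb R\gamma+\mathfrak a_{M'}$ and the $\delta$-weight $j$ of $\xi$ satisfies $j<-\sigma_*$, then $\xi=0$.*

*Proof.* The section $\xi$ is nilpotent, since $\deg(K_C-D)<0$. Complete it to a homogeneous triple with neutral element $h$. As $\theta$ centralizes $\xi$, it has $h$-weights $\ge0$. As $\delta-jh/2$ centralizes the triple, $(\delta,h)=j|h|^2/2$. Lemma 2.2 gives
$$-\sigma_*|h|^2/2\le\deg h\le j|h|^2/2 .$$
Hence $h=0$. ∎

**2.4. Bounds.**

**Lemma 2.4.** *For $\sigma$ in a bounded interval, the numbers $N_\sigma(M,\gamma,d)$ are finite, and they vanish outside an explicit bounded set of degrees modulo $\mathfrak a_M$. For fixed $d$ and $\sigma$ beyond an explicit bound, every $\sigma$-semistable pair is generic.*

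*Proof.* Consider the Harder–Narasimhan reduction of the induced $M$-bundle. If its slope on a simple root exceeds $\deg D$, the corresponding fundamental coweight is compatible with $\theta$. Semistability then bounds that slope. This proves finiteness.

The filtration $\rho=h/2-\gamma$ is compatible and orthogonal to $h$. Semistability and Lemma 2.2 give
$$\sigma|\rho|^2\le(d,\gamma)+\tfrac14|h|^2\deg D. \tag{2.1}$$
There are finitely many possible $h$ up to conjugacy, so $\rho=0$ for large $\sigma$.

Testing central coweights of $L$ shows that, modulo $\mathfrak a_M$, the point $\sigma\gamma-d$ lies in the cone generated by the projections to $\mathfrak a_L$ of the weights of $V$. Each of these weights takes the value $1$ on $\gamma$. By (2.1), $(\sigma\gamma-d,\gamma)\le\frac14(\sigma+\deg D)|h|^2$. This confines $d$ to a compact set. ∎

**2.5. The recursion.** Let $\Gamma$ be the finite set of dominant points which are orthogonal projections of $0$ onto an intersection of hyperplanes $\alpha=0$ or $\alpha=1$, where the $\alpha$ are roots. The empty intersection is allowed. Summing over weights with multiplicity, put
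$$e_0(\gamma,d)=\sum_{\alpha\in\mathfrak g,\ \alpha(\gamma)<1}(\alpha(d)+\deg D+1-g)-\sum_{\alpha\in\mathfrak g,\ \alpha(\gamma)<0}(\alpha(d)+1-g),$$
$$e(\lambda,d)=\sum_{\alpha\in V,\ \alpha(\lambda)>0}(\alpha(d)+\deg D+1-g)-\sum_{\alpha\in\mathfrak l,\ \alpha(\lambda)>0}(\alpha(d)+1-g).$$
A *type* for $(M,\gamma,d)$ is a pair $(\lambda,d')$. Here $\lambda\in\mathfrak a^M$ is $L$-dominant, and $d'\in\pi_1(Z_L(\lambda))$ maps to $d$. We put $M_\lambda=Z_M(\lambda)$, and we write $\mathrm{pr}$ for the projection to $\mathfrak a^M_{M_\lambda}$.

**Theorem 2.5.** *We have*
$$|\mathcal M_G(D)|=\sum_{\gamma\in\Gamma}\sum_d q^{e_0(\gamma,d)}N_{0^-}(G,\gamma,d). \tag{2.2}$$
*For $\sigma>\sigma_*$ and either sign,*
$$N_\sigma(M,\gamma,d)=\sum_{\substack{(\lambda,d'):\ \lambda=\mp\mathrm{pr}(\gamma)\\ \mathrm{pr}(d'-\sigma\gamma)=0}}q^{e(\lambda,d')}N_{\sigma^\pm}(M_\lambda,\gamma,d'). \tag{2.3}$$
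*These sums are finite. Beyond the bound of Lemma 2.4 we have $N_\sigma=N_\infty$. Finally,*
$$N_{\rm gen}(M,\gamma,d)=\sum_{\substack{(\lambda,d'):\ \lambda=\mathrm{pr}(d')\\ \mathrm{pr}(\gamma)=0}}q^{e(\lambda,d')}N_\infty(M_\lambda,\gamma,d'). \tag{2.4}$$

*Proof.* Let $\tau>\sigma_*$. On the compatible filtrations of a pair, consider the function
$$\deg\rho-\tau(\gamma,\rho)-|\rho|^2/2 .$$
By Lemma 2.1 it has a unique maximum $\lambda$, which is therefore defined over $k$. Moreover, $\lambda$ is the maximum if and only if the graded pair satisfies $\deg\rho'\le(\tau\gamma+\lambda,\rho')$ for all compatible $\rho'$ with coweight in $\mathfrak a^M$. This says that $\lambda=\mathrm{pr}(d'-\tau\gamma)$ and that the graded pair is a $\tau$-semistable $(M_\lambda,\gamma)$-pair.

Filtered pairs with a given graded pair are built one weight $w>0$ at a time. Each step is governed by the complex
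$$\mathfrak l_{w,E}\longrightarrow V_{w,E}(D).$$
By Serre duality, the dual of its $\mathbb H^2$ consists of sections as in Lemma 2.3, of weight $-\tau-w<-\sigma_*$ for $\delta=\tau\gamma+\lambda$. So $\mathbb H^2=0$, and the step contributes $q^{\dim\mathbb H^1-\dim\mathbb H^0}$. By Riemann–Roch, the product of these factors is $q^{e(\lambda,d')}$.

Now take $\tau$ close to $\sigma$. If the pair is $\sigma$-semistable, then $|\lambda|=O(|\tau-\sigma|)$, so $\mathrm{pr}(d'-\sigma\gamma)=0$ by discreteness. Conversely, this equality makes the graded pair $\sigma$-semistable as an $(M,\gamma)$-pair. The pair itself is then $\sigma$-semistable, since it degenerates to its graded pair. Here $\lambda=(\sigma-\tau)\mathrm{pr}(\gamma)$, and rescaling $\lambda$ gives (2.3).

Beyond the bound of Lemma 2.4, the graded pairs in (2.3) are generic as $(M,\gamma)$-pairs. Then $\mathrm{pr}(\gamma)=0$, so only $\lambda=0$ occurs and the semistable locus no longer varies. It is the $\infty$-semistable locus, because $(\gamma,\rho)\ge0$ for generic pairs. Formula (2.4) is proved as above, by maximizing $\deg\rho-|\rho|^2/2$ on the face $(\gamma,\rho)=0$.

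For (2.2), let $(E,\theta)$ be a semistable Hitchin bundle and take $c=-1$. The degree is $\le0$ on the recession cones of $\Omega$. By Lemma 2.1 it attains its maximum on $\Omega$, and there is a unique maximizer $\rho$ of least norm. Its negative $\gamma$ is conjugate to an element of $\Gamma$. By Lemma 2.1, $\rho$ is characterized by the following conditions on the graded pair: every compatible $\rho'$ has $\deg\rho'\le0$, and $(\rho,\rho')\ge0$ in case of equality. This is $0^-$-semistability.

The obstructions to lifting the graded pair are dual to sections of weight $\varepsilon(1-w)<-\sigma_*$ for $\delta=\varepsilon\rho$, with $\varepsilon>0$ small. They vanish by Lemma 2.3, so there are $q^{e_0(\gamma,d)}$ lifts. Finiteness of the sums follows from Lemma 2.4. ∎

Comparing the two signs in (2.3) expresses $N_{\sigma^+}-N_{\sigma^-}$ through proper Levi subgroups of $M$. By induction on $M$, every $N_\sigma$ is obtained from the numbers $N_\infty$.

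**Corollary 2.6.** *If $(d,\gamma)>\sigma_*|\gamma|^2$, then $N_\infty(M,\gamma,d)$ is given by (2.3) in terms of proper Levi subgroups of $M$.*

*Proof.* The coweight $\gamma$ is compatible with every pair. It shows that $N_\sigma=0$ for $\sigma$ close to $\sigma_*$. ∎

This proves Theorem 1.1.

## 3. A computation of series

**3.1. The list of spaces.** From now on $G=F_4$. We assume that $q\equiv1\bmod4$ and that $C$ has a rational point. We also assume that the $N$-torsion of its Jacobian is rational, for a fixed sufficiently divisible integer $N$. Let $\zeta(t)=P_C(t)/((1-t)(1-qt))$ be the zeta function of $C$.

The Levi subgroups of $F_4$ have connected center and simply connected derived group. For $\gamma=h/2$, discard the factors of $L_{\rm der}$ that act trivially on $V$. Then $V$ is a sum of lines and of at most one of the spaces below.

| Name | Group and space | Generic stabilizer | Orbits |
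|---|---|---|---|
| $\det_2$ | $SL_2^2$ on $2\otimes2$ | $SL_2$ | $\tilde A_2+A_1$; $(3^2)$ in $C_3$ |
| $\det_3$ | $SL_3\times SL_2$ on $3\otimes3$ | $SL_2$ | $A_2+\tilde A_1$ |
| $O_8$ | $Spin_7$ on $8$ | $G_2$ | $\tilde A_2$ |
| $O_7$ | $Spin_7$ on $7$ | $SL_4$ | $\tilde A_1$ |
| $O_5$ | $Spin_5$ on $5$ | $SL_2^2$ | $B_2$; $(3,1^4)$ in $B_3$ |
| $\Lambda$ | $Sp_6$ on $\Lambda^3_0(6)$ | $SL_3$ | $A_2$ |
| $\Pi$ | $SL_2$ on $3\oplus2$ | $1$ | $C_3(a_1)$, $F_4(a_1)$; $(4,2)$ in $C_3$ |
| $\Pi'$ | $SL_2^2$ on $(2\otimes3)\oplus(1\otimes2)$ | $1$ | $F_4(a_2)$ |
| $S$ | $SL_3$ on $\mathrm{Sym}^2(3)$ | $SO_3$ | $A_1+\tilde A_1$, $B_3$; $(2^3)$ in $C_3$ |
| $O_3$ | $SL_2$ on $3$ | $\mathbb G_m$ | $(3,1^2)$ in $B_2$; $(5,1^2)$ in $B_3$; $(2^2,1^2)$ in $C_3$ |
| $O_3'$ | $SL_2^2$ on $2\otimes3$ | $\mathbb G_m$ | $(3^2,1)$ in $B_3$ |
| quartic | $SL_2\times SL_3$ on $2\otimes\mathrm{Sym}^2(3)$ | finite | $F_4(a_3)$ |

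The list is read from the weighted Dynkin diagrams. For the remaining orbits, $V$ is a sum of lines. These include $0$, $A_1$, $C_3$ and $F_4$ in $F_4$, and all orbits of Levi subgroups of type $A$.

**3.2. The double Dirichlet series.** At a place $x$, let $q_x$ be the size of the residue field and $\varpi$ a uniformizer. For $s\in F_x^\times$ of order $2j$, let $\chi=\pm1$ according as $s$ is a square or not. Put
$$l_x(a,s)=\begin{cases}\displaystyle\sum_{i<j}(q_xa^2)^i+\frac{(q_xa^2)^j}{1-\chi a}&\text{if }\operatorname{ord}s=2j\ge0,\\[3mm] \displaystyle\sum_{i\le j}(q_xa^2)^i&\text{if }\operatorname{ord}s=2j+1>0,\end{cases}$$
where the sums start at $i=0$. Put $l_x=0$ if $s$ is not integral. For characters $\omega_1,\omega_2$ of $\mathrm{Pic}(C)$, define
$$Z(\omega_1,\omega_2)=\sum_{(\mathcal L,s)}\frac{\omega_2(\mathcal L^2)}{|\mathrm{Aut}(\mathcal L,s)|}\prod_xl_x(\omega_1(x),s),\qquad 0\ne s\in H^0(\mathcal L^2).$$
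We take $\omega_i=\eta_it_i^{\deg}$ with $\eta_i$ of finite order, and view $Z$ as a power series in $t_1,t_2$. It is the quadratic double Dirichlet series of Siegel and Shintani, studied on curves in [FF]. Its local generating series is
$$\frac{1-ab}{(1-a)(1-b)(1-q_xa^2b^2)}. \tag{3.1}$$

**Proposition 3.1.** *Except for the quartic space, the numbers $N_\infty$ are explicit expressions in the coefficients of the series $Z$ and of unramified abelian $L$-functions.*

The proof occupies the rest of the section.

**3.3. Siegel's formula.** Consider first a sum of lines, or one of the first nine rows of the table. Let $f=(f_1,\dots,f_r)$ be the basic relative invariants. The fibers of $f$ over $\mathbb G_m^r$ are orbits of $L_{\rm der}$.

Fix the $L/L_{\rm der}$-bundle $A$ induced by $E$. Fix also the non-zero sections $s_i=f_i(\theta)$ of the line bundles $\mathcal L_i$ determined by $A$ and $D$. If the stabilizer is semisimple and simply connected, the number of pairs with these data is
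$$|\mathrm{Bun}_{L_{\rm der}}|\;q^{\chi(V_E(D))-\sum_i\chi(\mathcal L_i)}\prod_x\delta_x(s). \tag{3.2}$$
Here $\delta_x$ is the density of the image under $f$ of the Haar probability measure on $V(\mathcal O_x)$.

Indeed, each fiber has a rational point. The stabilizer has trivial first Galois cohomology, locally and globally, and has Tamagawa number one. Unfolding the sum over bundles gives the Tamagawa measure of the integral adelic points of the fiber, divided by that of $L_{\rm der}(\mathcal O)$. This is (3.2).

For $S$, the stabilizer has Tamagawa number two. Local ternary forms of a given determinant come from a global form exactly when an even number of them are anisotropic. So $\prod\delta_x$ is replaced by $\prod\delta_x+\prod\delta_x^-$, where $\delta_x^-$ counts anisotropic forms with the sign $-1$.

**3.4. The densities.** In this paragraph $q$ stands for $q_x$. In the following cases the density depends only on $\operatorname{ord}s$, and we list $\sum_n\delta(\varpi^n)b^n$:
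$$\det\nolimits_m:\ \frac{\prod_{i=2}^m(1-q^{-i})}{\prod_{i=0}^{m-1}(1-q^{-i}b)},\qquad O_8:\ \frac{1-q^{-4}}{(1-b)(1-q^{-3}b)},$$
$$S:\ \frac{1-q^{-3}}{(1-b)(1-q^{-1}b^2)}\ \text{ for }\delta,\qquad \frac{1-q^{-3}}{(1-q^{-1}b)(1-b^2)}\ \text{ for }\delta^- .$$
A line is the case $\det_1$. The other densities are
$$\begin{aligned}O_{2m+1}:&\quad\delta(s)=(1-q^{-2m})\,l(q^{-m},s),\\ \Lambda:&\quad\delta(s)=(1-q^{-4})(1-q^{-6})\sum_{i\ge0}q^{-2i}\,l(q^{-3},\varpi^{-2i}s),\\ \Pi:&\quad\sum_n\delta(\varpi^n,s)\,a^n=(1-q^{-2})\,\frac{l(a,s)}{1-a},\\ \Pi':&\quad\delta(s_1,s)=(1-q^{-2})\sum_{i\ge0}q^i\,\delta_\Pi(\varpi^{-i}s_1,\varpi^{-2i}s).\end{aligned}$$
For $\Pi$ the invariants are $s_1=Q(v)$ and $s=\operatorname{disc}Q$, and only the order of $s_1$ matters.

The formulas for determinants and quadratic forms are classical [Ig2]. Those for $S$ are in [IS], and that for $\Lambda$ restates Igusa's evaluation for the Freudenthal quartic [Ig1]. The formula for $\Pi$ is the count of square roots of $s$ modulo $\varpi^n$ [Za], summed over the content of $v$. That for $\Pi'$ follows from it: the exterior product $\mathcal O^2\otimes\mathcal O^3\to\mathcal O^3$ sends Haar measure to $\sum_i(1-q^{-2})q^{-2i}\mu_i$, where $\mu_i$ is the Haar probability measure on $\varpi^i\mathcal O^3$.

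**3.5. Summation.** When $l_x$ occurs, the line bundle of the invariant $s$ is a square $\mathcal L^2$, and we use $\mathcal L$ as a coordinate. The map from $A$ to these $r$ line bundles comes from a surjection of tori. In a fixed degree its fibers have constant size, and its image is cut out by characters of bounded order.

Summing (3.2) over $A$ and $s$ therefore gives a finite sum over such characters. Each term is an explicit multiple of a coefficient of a product of $L$-functions and of at most one series $Z$. For $O_{2m+1}$ and $\Lambda$, the first argument of $Z$ is $q^{-m\deg}$ and $q^{-3\deg}$ respectively. This computes $N_{\rm gen}$.

Formula (2.4) then gives $N_\infty$ by induction on $M$. Its terms $N_\infty(M_\lambda,\gamma,d')$ are periodic under the cocharacters of the center of $M_\lambda$. Only finitely many classes of $d'$ occur, since the relative invariants have divisors of bounded degree. So the sum is a geometric series in $q$ over rational cones. It converges because $N_{\rm gen}$ is finite.

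**3.6. The spaces $O_3$ and $O_3'$.** Here $N_{\rm gen}$ is infinite, and we compute $N_\infty$ directly. Dividing $M$ by its center removes a power of $P_C(1)/(q-1)$. A line in $V$ contributes a coefficient of $\zeta$. For $(2^2,1^2)$, the factor $Sp_2$ contributes the Harder–Narasimhan number of semistable rank two bundles with fixed determinant, of parity $w_2(E)$.

For $O_3$ we are left with triples $(\mathcal L,E,v)$. Here $E$ is an $SO_3$-bundle, and $v\in H^0(E\otimes\mathcal L)$ has norm $s\ne0$. The degree is the pair $(\deg\mathcal L,w_2(E))$.

If $s$ is not geometrically a square, every triple is semistable. Siegel's formula still gives (3.2), with $\prod l_x$ interpreted as an $L$-value. The two values of $w_2$ occur equally often, because the adelic points of the stabilizer include elements of odd spinor degree. This part is therefore obtained from $Z$ by subtracting the geometrically square terms
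$$\frac12\sum_\pm\frac{\zeta(\pm t_1)\,\zeta(t_2^2)\,\zeta(qt_1^2t_2^2)}{\zeta(\pm t_1t_2^2)}$$
and then setting $t_1=q^{-1}$.

Suppose that $s$ is geometrically a square. At $x$, the bundle $E$ is a vertex of the tree of $PGL_2$. Let $j_x\le\frac12\operatorname{ord}_xs$ be its distance from the apartment, or from the fixed vertex, of the stabilizer of $v$. Put $J=\sum j_x\deg x$. Counting vertices modulo translation gives the series
$$\frac{\zeta(t)\,\zeta(qtz)}{\zeta(\pm tz)}, \tag{3.3}$$
where $t$ records $\deg\mathcal L$ and $z$ records $J$. The sign is $+$ if $s$ is a square over $k$, and $-$ otherwise. The two isotropic lines orthogonal to $v$ have degrees $a,a'$ with $a+a'=-2J$ and $a\equiv w_2(E)\bmod 2$.

For the sign $-$, we have $a=a'=-J$. All triples are semistable, and (3.3) is multiplied by $P_C(-1)/(2q+2)$.

For the sign $+$, each value of $a$ has mass $P_C(1)/(2q-2)$ times (3.3), and semistability means $a,a'\le0$. For real $U$, let $\kappa(U)$ be the signed number of integers congruent to $w_2$ modulo 2 in the oriented interval $(-J,U]$, increased by $\frac12$ if $J\equiv w_2$. If $U+U'\ge-2J$, the conditions $a\le U$ and $a'\le U'$ have $\kappa(U)+\kappa(U')$ solutions. Thus (3.3) is multiplied by $\kappa(0)P_C(1)/(q-1)$.

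For $O_3'$, the objects are rank two subsheaves $E_1\subset E$ on which the form is generically nondegenerate. The saturation of $E_1$ is $v^\perp$ for a nowhere vanishing $v$. When $s$ is not a square over $k$, the series for $O_3$ is therefore multiplied by $\zeta(t)\zeta(qt)/\zeta(t)=\zeta(qt)$.

When $s$ is a square, the saturations are counted by (3.3) without the factor $\zeta(t)$. Suppose that $E_1$ has colength $c$ and meets the first isotropic line in colength $m$. The number of such $E_1$ is the coefficient of $z_1^mz_2^{c-m}$ in $\zeta(qz_1)\zeta(z_2)$. The first stability inequality is $a+2(a-m)-\deg E_1\le0$, that is,
$$a\le U=(2m-J-c)/3 .$$
The second is symmetric, and $U+U'\ge-2J$ because $c\le m+m'+J$. By symmetry, the multiplier is $\kappa(U)P_C(1)/(q-1)$. This proves Proposition 3.1. ∎

## 4. Weights of Hurwitz sheaves

**4.1. Notation.** In this section $k=\mathbb C$. Let $A$ be a finite group. A Yetter–Drinfeld module is an $A$-graded vector space with a compatible action of $A$. Let $W=W_1\oplus\dots\oplus W_r$ be such a module, with each $a\in A$ acting trivially on $W_a$. Let $B$ be the Nichols algebra of $W$ for the usual braiding multiplied by $-1$. It is graded by $\mathbb N^r$.

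For $d\in\mathbb N^r$, put $S_d=\prod_i\mathrm{Sym}^{d_i}C$. On the open set of distinct points there is a local system $\mathcal W_d$. Its fiber is the sum, over the $A$-covers of the complement, of the automorphism invariants in $\bigotimes_x(W_{i(x)})_{a_x}$. Here $i(x)$ is the color of $x$ and $a_x$ is the local monodromy. Let $\mathcal K_d$ be the intermediate extension, normalized to restrict to $\mathcal W_d$. Let $\eta$ be the local system on $S_d$ induced by $r$ rank one local systems of finite order on $C$. Put
$$P_W(y,u)=\sum_{d,j}(-1)^j\dim H^j(S_d,\mathcal K_d\otimes\eta)\,u^{j-|d|}y^d .$$
By hard Lefschetz, $P_W(y,u)=P_W(y,u^{-1})$.

On a disc, with covers trivialized at a boundary point, these sheaves take values in Yetter–Drinfeld modules. We use the following results of Kapranov and Schechtman [KS].

- There is an exact functor $\Phi$ from perverse sheaves that are smooth along the diagonal strata to Yetter–Drinfeld modules. It kills no non-zero sheaf supported on the small diagonal.
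- It induces an equivalence between factorizable families of perverse sheaves and connected graded braided bialgebras. Extension by zero corresponds to the tensor algebra of $W$, and intermediate extension to $B$.
- The stalk of $\mathcal K_n$ on the small diagonal is $\mathrm{Tor}^B_{j,n}(\mathbb C,\mathbb C)$ in degree $|n|-j$.

**4.2. Euler characteristics.** For $b\in A$ and an irreducible character $\pi$ of its centralizer $Z(b)$, put
$$B_{b,\pi}(y)=\sum_n\sum_{a\in Z(b)}\frac{\pi(a)}{\pi(1)}\operatorname{tr}(b\mid B_{n,a})\,y^n. \tag{4.1}$$

**Lemma 4.1.** *Summing over conjugacy classes of pairs $(b,\pi)$, we have*
$$P_W(y,1)=\sum_{(b,\pi)}\Big(\frac{|Z(b)|}{\dim\pi}\,B_{b,\pi}(-y)\Big)^{2g-2}.$$

*Proof.* We integrate the Euler characteristic of the stalks over $S_d$. Invariants are computed by averaging traces of automorphisms. This gives a sum over classes $b$ and over covers with group $Z(b)$.

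Formula (4.1) defines a ring homomorphism on graded Yetter–Drinfeld modules. By the bar resolution, its value on the series of local stalks is $I=B_{b,\pi}(-y)^{-1}$. By Frobenius' formula for the number of covers, divisors supported at exactly $m$ points contribute
$$\binom{2-2g}{m}\sum_{(b,\pi)}\Big(\frac{|Z(b)|}{\dim\pi}\Big)^{2g-2}(I-1)^m .$$
Summing over $m$ gives the lemma. ∎

**4.3. The bound.**

**Theorem 4.2.** *Suppose that $B$ is finite-dimensional and that $P_W$ is the expansion of a rational function. Then this function has no pole along $u=0$.*

The coefficients of $P_W$ contain arbitrarily negative powers of $u$, so the statement concerns the summed series.

*Proof.* Fix $x\in C$ and a local coordinate at $x$. For each simple Yetter–Drinfeld module $m$, allow the covers to ramify at $x$ and insert $m$ there. We obtain a family of pure Hodge modules of weight $|d|$ on the spaces $\prod_i\mathrm{Sym}^{d_i}(C-x)$. Let $\Delta_m$ and $L_m$ be its extension by zero and its intermediate extension to the $S_d$. Both are perverse, since the open immersion is affine. For a mixed family $X$, put
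$$P(X)=\sum_{d,j,w}(-y)^d(-1)^j\dim\mathrm{Gr}^W_wH^j(S_d,X_d\otimes\eta)\,u^{w-|d|}.$$
For the unit module we have $P(L_1)=P_W$.

*Step 1: composition factors.* Near a divisor $nx+D'$ with $x\notin D'$, the sheaf $\Delta_m$ is built from its analogue on a disc, in degree $n$, and from pure sheaves at the points of $D'$. The weight filtration is local and compatible with external products. Its steps, indexed by the weight minus $|d|$, are therefore subfamilies compatible with factorization.

Each graded piece is pure, so it decomposes by supports. Its summand supported on $nx+S_{d-n}$ is determined by the Yetter–Drinfeld module carried by the point $nx$ on the disc. Hence each graded piece is a direct sum of families $L_{m'}$ translated by divisors $nx$, with multiplicities independent of $d$.

*Step 2: the lowest weight.* Work on a disc and apply $\Phi$ to $W\oplus m$, with $m$ a new color occurring once. Extension by zero from the divisors avoiding $x$ is exact. So $\Delta_m$ is the quotient of the full extension by zero by the factorizable subfamily generated by the kernel of $j_!\mathcal W\to\mathcal K$. Consequently $\Phi(\Delta_m)$ is the part of degree one in $m$ of the tensor algebra of $W\oplus m$, divided by the relations of $B$:
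$$\Phi(\Delta_m)=B\otimes m\otimes B .$$
This is finite-dimensional, so $\Delta_m$ has finite length.

A non-zero subfamily gives a non-zero sub-bimodule, since its first non-zero term is supported on the small diagonal. A finite-dimensional Nichols algebra is Frobenius, and its socle is its one-dimensional top degree $B_{\rm top}$. Every non-zero sub-bimodule therefore contains the simple module $B_{\rm top}\otimes m\otimes B_{\rm top}$.

Let $|d|-w_m$ be the lowest weight of $\Delta_m$. The corresponding subfamily is semisimple, so it is a single translated $L_{m'}$. The top degree of $\Phi(L_{m'})$ is $B_{\rm top}\otimes m\otimes B_{\rm top}$, which determines $m$. Thus $m\mapsto m'$ is a permutation, and
$$u^{w_m}P(\Delta_m)=\sum_{m''}H_{m,m''}(y,u)\,P(L_{m''}). \tag{4.2}$$
Here $H$ is a matrix over $\mathbb Z[y,u]$, and $H(y,0)$ has exactly one non-zero entry in each row and each column.

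*Step 3: Artin vanishing.* The variety $\prod_i\mathrm{Sym}^{d_i}(C-x)$ is affine, so $H^j(S_d,\Delta_m\otimes\eta)=0$ for $j<0$. Since $S_d$ is proper, the weights of $H^j$ are at least $|d|-w_m+j$. The left side of (4.2) therefore lies in $\mathbb Q[[y,u]]$.

By Cramer's rule, $\det H\cdot P_W\in\mathbb Q[[y,u]]$. If $P_W=a/b$ with polynomials $a$ and $b$, then $b$ divides $a\det H$ in this ring. As $u$ does not divide $\det H$, we get $\operatorname{ord}_ua\ge\operatorname{ord}_ub$. ∎

## 5. The computation of the Betti numbers

**5.1. Weights.** We consider our counts over all extensions $\mathbb F_{q^m}$. They are sums $\sum n_\alpha\alpha^m$ over Weil numbers, with denominators that are polynomials in $q^m$. Let $\mathrm w$ be the ring homomorphism to $\mathbb Q(u)$ which sends a Weil number of weight $i$ to $u^i$. Then
$$\mathrm w(\zeta(t))=\frac{(1-ut)^{2g}}{(1-t)(1-u^2t)},\qquad \mathrm w(L(\eta,t))=(1-ut)^{2g-2}$$
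for $\eta$ geometrically non-trivial.

We compare with $\mathbb C$ by spreading out. Any finite set of cohomology groups has the same weights over $\mathbb C$ as in large characteristic. So identities involving finitely many coefficients pass between the two settings, and so do identities between rational functions of bounded degree.

Call a function of $d$, or of $(d,\sigma)$, *elementary* if its domain has a finite partition by rational linear inequalities and congruences such that, on each piece, the function is a finite sum of terms
$$(\text{polynomial in }d\text{ over }\mathbb Q(u))\cdot u^{\text{linear form in }d}.$$
Coefficients of rational series whose denominators are products of binomials $1\pm u^at^b$ are elementary. Products, and convergent sums over rational polyhedra, preserve this class effectively, by summation of geometric series.

**5.2. The double Dirichlet series.** Put $t_i=y_i/u$, with $y_1=x_1/x_2$ and $y_2=x_2/x_3$. Write $\eta_1=\vartheta_1/\vartheta_2$ and $\eta_2=\vartheta_2/\vartheta_3$. We write $i\sim j$ if $\vartheta_i^2=\vartheta_j^2$ geometrically, and we set $[z]=z+z^{-1}$.

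**Proposition 5.1.** *The function $\mathcal Z=(y_1y_2)^{2-2g}\,\mathrm w(Z)$ equals*
$$4^{g-1}\sum_{\epsilon_1,\epsilon_2=\pm1}\Big(([y_1]-2\epsilon_1)([y_2]-2\epsilon_2)([y_1y_2]+2\epsilon_1\epsilon_2)\Big)^{g-1}+\frac12\sum_{\substack{i<j\\ i\sim j}}\sum_\pm\frac{[u]-2}{[v]-[u]}\,\big(([v]-2)([z]-2)\big)^{g-1}c .$$
*Here $\{i,j,l\}=\{1,2,3\}$, $v=\pm x_i/x_j$ and $z=\pm x_ix_j/x_l^2$. The factor $c$ is $([z]-2)/([z]-[v])$ if $l\sim i$, and $1$ otherwise.*

*Proof.* Take $A=\mathbb Z/2$. Let $W_1$ be the sign representation in the trivial degree, and $W_2$ the trivial representation in the non-trivial degree. Then $\mathcal K$ is locally the intermediate extension of the quadratic character of the resultant, whose stalks have generating series (3.1) [Sa, SW]. Hence $\mathrm w(Z)=P_W$. The algebra $B$ is of type $A_2$ at the parameter $-1$, with Hilbert series $(1+y_1)(1+y_2)(1+y_1y_2)$. By Lemma 4.1, the first sum in the statement is the value of $\mathcal Z$ at $u=1$.

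The functional equation of quadratic $L$-functions shows that $\mathcal Z$ is invariant under exchanging $(x_1,\vartheta_1)$ and $(x_2,\vartheta_2)$. Summing over the choices of $(\mathcal L,s)$ with a given divisor shows that $Z$ is supported on pairs of divisors whose classes are squares. Quadratic reciprocity and the symmetry of (3.1) then make $Z$ symmetric in $\omega_1,\omega_2$. This gives the second transposition.

The series $\mathcal Z\cdot\prod_{i\ne j,\ i\sim j}(1-u^2x_i^2/x_j^2)$ is a Laurent polynomial in each $y_i$ when the other degree is fixed. Its support lies in a translated cone, and so do its images under $\mathfrak S_3$. The support is therefore finite. So $\mathcal Z$ is rational, with at most simple poles at $u=\pm x_i/x_j$ for $i\sim j$.

The pole at $t_1=q^{-1}$ comes from the sections $s$ whose quadratic character is $\eta_1$. At that point every factor $(1-\chi a)l_x(a,s)$ equals $1$. Hence
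$$\lim_{t_1\to q^{-1}}(1-qt_1)Z=\frac{q^{1-g}P_C(1)}{2(q-1)}\,L(\omega_2^2).$$
Applying $\mathrm w$ and the symmetries, we find that the residue of $\mathcal Z$ in the variable $[u]$ at $[v]$ is
$$-\tfrac12([v]-2)^g([z]-2)^{g-1}c .$$
By Theorem 4.2, $\mathcal Z$ is bounded as $[u]\to\infty$. It is therefore determined by these residues and its value at $[u]=2$, which gives the formula. ∎

Together with Section 3, this computes $\mathrm w(N_\infty)$ for every space except the quartic one. These functions are elementary. By (2.3), so is $\mathrm w(N_\sigma(M,\gamma,d))$ for every proper Levi subgroup $M$.

**5.3. The quartic space.** For $F_4(a_3)$, both $L$ and $V$ have dimension 12, and the generic stabilizer in $L$ is $\mathfrak S_4$. The determinant of the map $\mathfrak l\to V$ is the discriminant, of degree 12. The coweight $\gamma$ is integral, so the twist by $D$ can be absorbed in $E$. Every generic pair is $\infty$-semistable. Hence
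$$N_\infty(G,\gamma,d)=|\mathcal Q_n|,\qquad n=12\Big(\frac{(d,\gamma)}{|\gamma|^2}+\deg D\Big).$$
The condition of Corollary 2.6 reads $n>24(g-1)$.

Let $W$ be the permutation module on the six transpositions of $\mathfrak S_4$. Its algebra $B$ has generators $x_{ab}=x_{ba}$, permuted by $\mathfrak S_4$, and relations
$$x_{ab}^2=0,\qquad x_{ab}x_{cd}+x_{cd}x_{ab}=0,\qquad x_{ab}x_{bc}+x_{bc}x_{ca}+x_{ca}x_{ab}=0,$$
for distinct $a,b,c,d$. It has dimension 576 [MiS].

**Lemma 5.2.** *The series $P$ of §1.3 equals $P_W$, with $\eta$ trivial.*

*Proof.* The deformation complex $\mathfrak l_E\to V_E$ is injective, with torsion cokernel of length $n$. So $\mathcal Q_n$ is a smooth Deligne–Mumford stack of dimension $n$. It is of finite type by the proof of Lemma 2.4.

It is also proper. Over a discrete valuation ring, a ramified base change makes the $\mathfrak S_4$-torsor unramified at the generic point of the special fiber. The pair then extends uniquely outside finitely many points of a regular surface. Bundles and sections extend uniquely across these points.

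Consider the discriminant map $\mathcal Q_n\to\mathrm{Sym}^nC$. Over reduced divisors it is the Hurwitz stack of $\mathfrak S_4$-covers with transpositions as local monodromies. It suffices to show that the map is small.

The $b$-function of the discriminant is [Kim]
$$(s+1)^4(s+\tfrac56)^2(s+\tfrac76)^2(s+\tfrac34)^2(s+\tfrac54)^2 .$$
Its log canonical threshold is therefore $3/4$. So the arcs along which the discriminant has order $m$ have codimension at least $3m/4$ [Mu].

Over a finite residue field of size $q$, each $L(\mathcal O)$-orbit of such arcs has measure comparable to $q^{-m}$, by the Jacobian formula. The integral structures on a fixed generic pair map to these orbits with bounded fibers. Hence they form a variety of dimension at most $\lfloor m/4\rfloor$.

The fiber over $\sum m_xx$ thus has dimension at most $\sum\lfloor m_x/4\rfloor$. The stratum of this divisor has codimension $\sum(m_x-1)$. Since $\lfloor m/4\rfloor<(m-1)/2$ for $m\ge2$, the map is small. ∎

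**Theorem 5.3.** *The series $R$ of §1.3 is an effectively computable rational function, and $P$ is given by the formula of Theorem 1.3.*

*Proof.* Since $\mathcal Q_n$ is smooth and proper, the coefficient of $y^n$ in $P$ is $u^{-n}\mathrm w(|\mathcal Q_n|)$. For $n>24(g-1)$, Corollary 2.6 writes it as a sum of wall terms. These are elementary by §5.2, and they are indexed by lattice points of rational polyhedra. So the coefficient is an elementary function of $n$, and $R$ is a computable rational function.

The difference $P-R=\sum_ic_i(y)u^i$ is a Laurent polynomial with $c_i=c_{-i}$. In particular $P$ is rational. By Lemma 5.2 and Theorem 4.2, it has no pole along $u=0$. Hence $c_i=-R_i$ for $i<0$. Finally, $c_0$ is determined by the value of $P$ at $u=1$, given by Lemma 4.1. ∎

**5.4. Proof of Theorems 1.2 and 1.3.** Formulas (2.2) and (2.3) reduce $|\mathcal M_G(D)|$ to finitely many numbers $N_\infty$. Proposition 3.1 computes them, except for the $|\mathcal Q_n|$. Corollary 2.6 removes those with $n>24(g-1)$. This proves Theorem 1.2.

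Now apply $\mathrm w$. The weights of the $L$-functions are given in §5.1, those of $Z$ by Proposition 5.1, and those of $\mathcal Q_n$ by Theorem 5.3. This computes $\mathrm w(|\mathcal M_G(D)|)\in\mathbb Q(u)$ from $g$ and $\deg D$. Purity and Poincaré duality give
$$\sum_i\dim H^i(\mathcal M_{F_4}(D),\mathbb Q)\,(-u)^i=u^{104\deg D}\;\mathrm w\big(|\mathcal M_{F_4}(D)|\big)(u^{-1}).$$
This proves Theorem 1.3. ∎
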